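\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\def\kk{\Bbbk}
\def\Aff{\mathbb A}
\def\fm{\mathfrak m}
\def\cC{{\mathcal C}}
\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cY{{\mathcal Y}}
\def\cZ{{\mathcal Z}}
\def\hO{\widehat{\mathcal O}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\newtheorem*{theo}{Theorem}
\newtheorem*{coro}{Corollary}
\newtheorem*{lemm}{Lemma}

\begin{document}

\title{Pfaffian singularities of Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the singularity of the Hilbert scheme of points of affine
three-space at the quotient of a local Gorenstein algebra by its socle. We
find cones of skew-symmetric matrices of corank at least four and of
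arbitrarily large size, which disproves a conjecture of Hu.
\end{abstract}
\maketitle

\section{Introduction}

Let $H_d$ be the Hilbert scheme of $d$ points in $\Aff^3$, over an
algebraically closed field $\kk$ of characteristic zero. Its points are the
$d$-dimensional quotients $A=S/I$ of $S=\kk[x,y,z]$, and its Zariski tangent
space at such a point is
$$T_AH_d=\Hom_S(I,A).$$
The reduced quotients form a smooth irreducible open subset of dimension
$3d$. The algebras in its closure are called {\em smoothable}. We write
$\fm=(x,y,z)$, and we say that two singularities have the same {\em type} if
their complete local rings become isomorphic after adjoining power series
variables.

The first singularity of $H_d$ occurs for $d=4$, at $S/\fm^2$. There the
tangent space has dimension $3d+6$, and Katz \cite{ka} showed that the
singularity has the type of the cone over the Grassmannian $G(2,6)$ (see also
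\cite{ds}). Hu proved that for $d\le 7$, every point with a tangent space of
dimension $3d+6$ has a neighbourhood which is open in the product of this cone
with an affine space. He conjectured that this holds for all $d$
(\cite{hu}, Conjecture 4.31), with a reservation about the points that are not
smoothable. Jelisiejew, Ramkumar and Sammartano \cite{jrs} state the
conjecture in the following weaker form: {\em if $A$ is smoothable and
$\dim T_AH_d=3d+6$, then the singularity of $H_d$ at $A$ has the type of the
cone over $G(2,6)$}. They proved it by linkage for Borel-fixed ideals, and for
the tripod ideals $(xy,yz,zx,x^a,y^b,z^c)$. We show that this weaker form is
false, and that infinitely many types occur under its hypotheses. We do not
address Hu's other conjecture, that $3d+6$ is the least tangent dimension at a
smoothable singular point.

Our statement requires some notation for Pfaffians. If $M$ is a
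skew-symmetric matrix of size $2k+1$ over a ring $O$, let $\Pf_i(M)$ be
$(-1)^{i+1}$ times the Pfaffian obtained by deleting the $i$-th row and column.
These elements are the entries of the two outer maps of a complex
$$F(M):\qquad 0\longrightarrow O\longrightarrow O^{2k+1}
\stackrel{M}{\longrightarrow}O^{2k+1}\longrightarrow O.$$
By the theorem of Buchsbaum and Eisenbud \cite{be}, a Gorenstein quotient of
codimension three of a regular local ring has a minimal free resolution of this
form. Its ideal thus has an odd number $2k+1$ of minimal generators, and is
contained in the $k$-th power of the maximal ideal. The case $k=1$ is that of
complete intersections.

For $k\ge 2$, let
$$P_k=\{\text{skew-symmetric matrices of size $2k+2$ and rank at most $2k-2$}\}.$$
This is an irreducible cone of codimension six. Its prime ideal is generated
by the Pfaffians of the principal submatrices of size $2k$ (see \cite{kl}),
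that is, by the partial derivatives of the Pfaffian of the whole matrix. In
particular $P_2$ is the cone over $G(2,6)$.

\begin{theo}
Let $G=S/J$ be a Gorenstein algebra of length $d+1$, supported at the origin,
and suppose that $J_\fm$ has $2k+1\ge 5$ minimal generators. Let $A$ be the
quotient of $G$ by its socle. Then
\begin{enumerate}
\item $A$ is smoothable, and $\dim T_AH_d=3d+6$;
\item the complete local ring of $H_d$ at $A$ is isomorphic to that of
$P_k\times\Aff^{3d-\dim P_k}$ at the origin.
\end{enumerate}
\end{theo}

The tripod ideals come from $J=(xy,yz,zx,x^a-y^b,x^a-z^c)$ with $a,b,c\ge 2$,
for which $k=2$. To reach any given $k$, take for $J$ the ideal of the
$\Pf_i(M)$, where $M$ is a general skew-symmetric matrix of linear forms, of
size $2k+1$. The resolution $F(M)$ shows that $G$ has length
$k(k+1)(2k+1)/6$. Adding reduced points away from the origin then increases $d$
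and only contributes smooth factors. Moreover the cones $P_k$ have pairwise
different types. Indeed, the least degree of an equation of the tangent cone
inside the Zariski tangent space depends only on the type, and for $P_k$ it is
$k$. We obtain:

\begin{coro}
Let $k\ge 2$ and $d\ge k(k+1)(2k+1)/6-1$. Then $H_d$ has a smoothable point
with a tangent space of dimension $3d+6$ and a singularity of the type of
$P_k$. In particular Hu's conjecture fails for every $d\ge 13$, and no finite
list of singularity types can replace the cone over $G(2,6)$ in its statement.
\end{coro}

An explicit counterexample of length $13$ is given by
$$I=(xyz,\;xy^2,\;yz^2,\;zx^2,\;x^2y-z^3,\;y^2z-x^3,\;z^2x-y^3)+\fm^4.$$
To see this, consider the linear form on $S$ with value one on $x^3y$, $y^3z$,
$z^3x$ and zero on the other monomials, and let $J$ be the largest ideal in its
kernel. Then $S/J$ is Gorenstein, with Hilbert function $(1,3,6,3,1)$. The seven
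cubics above are a basis of $J_3$, so $I=J+\fm^4$. They are minimal generators
of $J$, which gives $k\ge 3$, while the inclusion $J\subset\fm^k$ gives $k\le 3$.
Hence $T_{S/I}H_{13}$ has dimension $45$, and $H_{13}$ is formally isomorphic to
$P_3\times\Aff^{17}$ at this point.

\section{Proof of the theorem}

We use the description of the Hilbert scheme as a critical locus, for which we
refer to \cite{bbs,ds}. Let $\cN_n$ be the smooth variety of quadruples
$(X_1,X_2,X_3,w)$, where the $X_i$ are square matrices of size $n$, and the
vector $w$ generates $\kk^n$ under their action. The partial derivatives of
$$\Phi_n=\tr(X_1[X_2,X_3])$$
are the entries of the commutators $[X_i,X_j]$. So the critical scheme
$\cC_n\subset\cN_n$ of $\Phi_n$ parametrizes the $n$-dimensional quotients of
$S$ endowed with a basis, and is a principal $GL_n$-bundle over $H_n$. The
function $\Phi_n$ vanishes on the scheme $\cC_n$.

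We also use the classical fact that a finite Gorenstein subscheme of $\Aff^3$
is smoothable and is a smooth point of the Hilbert scheme \cite{kle,cn}. Thus
$H_{d+1}$ is smooth at $G$, of dimension $3(d+1)$.

The following lemma will allow us to compute only the leading term of a
potential. Its proof combines two standard devices. One is a comparison of
dimensions with an irreducible model, used for instance in \cite{ma} for
Schubert varieties. The other is the removal of terms of higher weight from a
semi-quasihomogeneous function, as in \cite{agv}. We denote by $\Jac(f)$ the
ideal generated by the partial derivatives of $f$.

\begin{lemm}
Give positive integer weights to the variables of
$B=\kk[[\zeta_1,\ldots,\zeta_r]]$. Let $f\in B$, and let $f_0$ be its initial
form, that is, its part of lowest weight. Suppose that $\Jac(f_0)$ is a prime
ideal of $\kk[\zeta]$, that $f\in\Jac(f)$, and that
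$$\dim B/\Jac(f)\ge\dim\kk[\zeta]/\Jac(f_0).$$
Then some automorphism of $B$ takes $f$ to $f_0$.
\end{lemm}

\begin{proof}
Let $L\subset\kk[\zeta]$ be the ideal of initial forms of $\Jac(f)$. Each
nonzero partial derivative of $f_0$ is the initial form of the corresponding
derivative of $f$, so $L\supset\Jac(f_0)$. The ring $\kk[\zeta]/L$ is the graded
ring of $B/\Jac(f)$ for the weight filtration, and has the same dimension. Since
$\Jac(f_0)$ is prime, our inequality forces $L=\Jac(f_0)$.

Let $\omega_i$ be the weight of $\zeta_i$, and $\delta$ that of $f_0$. If
$f\ne f_0$, let $g$ be the initial form of $f-f_0$, and $\gamma>\delta$ its
weight. The series
$$\sum_i\omega_i\zeta_i\frac{\partial f}{\partial\zeta_i}-\delta f$$
belongs to $\Jac(f)$, and its initial form is $(\gamma-\delta)g$. So $g\in L$,
and we can write $g=\sum_ig_i\,\partial f_0/\partial\zeta_i$, with $g_i$
homogeneous of weight $\omega_i+\gamma-\delta$.

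The substitution $\zeta_i\mapsto\zeta_i-g_i$ induces the identity on the graded
ring of $B$, hence is an automorphism. It takes $f$ to a series which differs
from $f_0$ only in weights greater than $\gamma$, and which still satisfies our
hypotheses. We repeat this operation. As $\gamma$ increases at each stage, the
composition of the substitutions converges to the required automorphism.
\end{proof}

The rest of the argument has three steps.

\medskip\noindent{\em First step}.
We describe the universal subscheme $\cZ\subset H_{d+1}\times\Aff^3$ at the
point $(G,0)$. Let $O$ be the complete local ring of $H_{d+1}\times\Aff^3$ at
this point, which is regular. Since $\cZ$ is finite and flat over $H_{d+1}$, with
Gorenstein fiber $G$, its complete local ring is a Gorenstein quotient of $O$ of
codimension three. It therefore has a minimal resolution $F(\cM)$.

By flatness, $F(\cM)$ restricts to a minimal resolution $F(M)$ of $G$ over
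$\widehat S=\kk[[x,y,z]]$, so $\cM$ has size $2k+1$. In the same way, if $\xi$ is
a tangent vector to $H_{d+1}$ at $G$, the corresponding deformation $G_\xi$ over
$\kk[\eps]/(\eps^2)$ is resolved by $F(M+\eps\,\xi\cM)$. Here $\xi\cM$ is the
derivative of $\cM$ along $\xi$, a matrix with entries in $\widehat S$.

Let $N$ be any skew-symmetric matrix of size $2k+1$ with entries in $\kk$. The
complex $F(M+\eps N)$ lifts the resolution $F(M)$, so it resolves a flat
deformation of $G$. This deformation is $G_\xi$ for some $\xi$. Choose a morphism
between our two resolutions of $G_\xi$ which induces the identity of $G_\xi$.
Modulo $\eps$ it is homotopic to the identity of $F(M)$. After correcting it by a
lift of the homotopy, we may suppose that it is the identity modulo $\eps$. Hence
$$M+\eps N=(1+\eps U)(M+\eps\,\xi\cM)(1+\eps V)$$
for some matrices $U,V$ over $\widehat S$, that is, $N=\xi\cM+UM+MV$. As $M$
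vanishes at the origin, we get $N=(\xi\cM)(0)$.

Since $N$ was arbitrary, the entries of $\cM$ above the diagonal have
independent differentials, and are part of a system of coordinates of $O$.
Therefore
\begin{equation}\label{univ}
\hO_{\cZ,(G,0)}\simeq\kk[[t,s]]/(\Pf_1(t),\ldots,\Pf_{2k+1}(t)),
\end{equation}
where $t$ is a skew-symmetric matrix of indeterminates, and $s$ is a set of
further variables.

\medskip\noindent{\em Second step}.
We transfer this description to matrices. Choose a basis of $G$ whose last
vector spans the socle. This defines a smooth point $o$ of $\cC_{d+1}$, at which
this scheme has dimension $(d+1)^2+3(d+1)$. On $\cN_{d+1}$, write
$$X_i=\begin{pmatrix}X'_i&\alpha_i\\ \beta_i&p_i\end{pmatrix},$$
with $X'_i$ of size $d$, and let $a_1,\ldots,a_{3d}$ be the entries of the three
columns $\alpha_i$. Let $\cN'\subset\cN_{d+1}$ be defined by the vanishing of the
$a_j$, and let $\cY=\cC_{d+1}\cap\cN'$ be the scheme-theoretic intersection. It
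contains $o$.

A point of $\cY$ with values in a ring $\Lambda$ is a quotient $G'$ of
$S\otimes\Lambda$, with a $\Lambda$-basis whose last vector spans an ideal of
$G'$. By duality, the ideals of $G'$ which are rank one direct summands over
$\Lambda$ correspond to the quotients of the $G'$-module
$\Hom_\Lambda(G',\Lambda)$ which are locally free of rank one over $\Lambda$.
Since $G$ is Gorenstein, over a neighbourhood of $G$ in $H_{d+1}$ this module is
free of rank one over $G'$. Its quotients of this kind then correspond to the
morphisms of $\Lambda$-algebras $G'\to\Lambda$, that is, to the points of $\cZ$
above $G'$.

Over this neighbourhood, $\cY$ is thus a principal bundle on $\cZ$, under the
stabilizer of a line in $GL_{d+1}$. This subgroup has codimension $d$, so $\cY$
has codimension $d$ in $\cC_{d+1}$ at $o$. Moreover $\hO_{\cY,o}$ has a
presentation of the form (\ref{univ}), with more variables $s$. As $k\ge 2$, the
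variables $t,s$ give a basis of its cotangent space. Lift them to
$\hO_{\cC_{d+1},o}$, and complete them to a system of coordinates $c=(t,s,u)$ by
means of functions $u_j$ vanishing on $\cY$. The ideal of $\cY$ is then minimally
generated by
\begin{equation}\label{gens}
\Pf_1(t),\ldots,\Pf_{2k+1}(t),\;u_1,\ldots,u_{d-3},
\end{equation}
the number of the $u_j$ being determined by the codimension.

We also see that $\cY$ is flat, hence open, over $H_{d+1}$ near $o$. Since $G$ is
smoothable, each neighbourhood of $o$ in $\cY$ contains points for which $G'$ is
a reduced finite algebra, and then so are all the quotients of $G'$. Dividing by
the last basis vector defines a morphism $\cY\to H_d$ which sends $o$ to $A$.
Hence $A$ is smoothable.

\medskip\noindent{\em Third step}.
Let $\cK$ be the critical scheme of the restriction of $\Phi_{d+1}$ to $\cN'$.
Since the matrices in $\cN'$ are block triangular, this restriction is
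$\tr(X'_1[X'_2,X'_3])$. Now $\cN'$ is open in $\cN_d\times\Aff^{3d+4}$, where the
second factor records the $\beta_i$, the $p_i$ and the last coordinate of $w$. So
$\cK$ is open in $\cC_d\times\Aff^{3d+4}$, and $\Phi_{d+1}$ vanishes on it. In
particular $\cK$ is smooth over $H_d$, of relative dimension $d^2+3d+4$, and $o$
is a point of $\cK$ above $A$. As $A$ is smoothable,
\begin{equation}\label{dim}
\dim_o\cK\ge d^2+6d+4.
\end{equation}

We compute $\cK$ with Lagrange multipliers $v=(v_1,\ldots,v_{3d})$. Consider on
$\cN_{d+1}\times\Aff^{3d}$ the function
$$\Psi=\Phi_{d+1}+\sum_jv_ja_j.$$
The $a_j$ are among the coordinates of $\cN_{d+1}$, and
$$\frac{\partial\Psi}{\partial v_j}=a_j,\qquad
\frac{\partial\Psi}{\partial a_j}=v_j+\frac{\partial\Phi_{d+1}}{\partial a_j}.$$
So the critical scheme of $\Psi$ projects isomorphically onto $\cK$, and $\Psi$
vanishes on it. The point above $o$ is $(o,0)$, because $o$ is critical for
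$\Phi_{d+1}$.

Extend $c$ to formal coordinates $(c,\eta)$ on $\cN_{d+1}$ at $o$, in such a way
that $\cC_{d+1}$ is defined by $\eta=0$. The function $\Phi_{d+1}$ and its
derivatives lie in the ideal $(\eta)$, so $\Phi_{d+1}\in(\eta)^2$. These
derivatives generate $(\eta)$, and those with respect to $c$ lie in $(\eta)^2$, so
the Hessian matrix of $\Phi_{d+1}$ with respect to $\eta$ is invertible. By the
implicit function theorem, the equations $\partial\Psi/\partial\eta=0$ are
equivalent to $\eta=\eta(c,v)$, for a unique vector of series $\eta(c,v)$. By
uniqueness, $\eta(c,0)=0$. Set
$$f(c,v)=\Psi(c,\eta(c,v),v).$$
The chain rule gives $\hO_{\cK,o}\simeq\kk[[c,v]]/\Jac(f)$, and we have
$f\in\Jac(f)$ since $\Psi$ vanishes on its critical scheme. From
$\Phi_{d+1}\in(\eta)^2$ and $\eta(c,0)=0$ we also get
$$f\equiv\sum_jv_j\,a_j(c,0)\pmod{(v)^2}.$$

The $a_j(c,0)$ generate the ideal of $\cY$ in the local ring $\kk[[c]]$. They are
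therefore obtained from the minimal system (\ref{gens}), completed by zeros, by
applying an invertible matrix with entries in $\kk[[c]]$. We make the transposed
change of the variables $v$, which preserves the ideal $(v)$. Then
$f\equiv f_0$ modulo $(v)^2$, where
$$f_0=\sum_{i=1}^{2k+1}v_i\Pf_i(t)+\sum_{j=1}^{d-3}v_{2k+1+j}\,u_j.$$
The first sum is the expansion, along the last column, of the Pfaffian of the
generic skew-symmetric matrix of size $2k+2$
$$\begin{pmatrix}
&&&v_1\\
&t&&\vdots\\
&&&v_{2k+1}\\
-v_1&\cdots&-v_{2k+1}&0
\end{pmatrix}.$$
The second sum is a nondegenerate quadratic form in $2(d-3)$ other variables.
Consequently $\Jac(f_0)$ is a prime ideal, which defines the product of $P_k$
with an affine space. Its codimension is $6+2(d-3)=2d$, so this product has
dimension
$$(d+1)^2+3(d+1)+3d-2d=d^2+6d+4.$$

Give weight $1$ to the variables $t$ and $s$, weight $k$ to the variables $u$, and
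weight $k+1$ to the variables $v$. Then $f_0$ is homogeneous of weight $2k+1$,
while all monomials in $(v)^2$ have weight at least $2k+2$. So $f_0$ is the
initial form of $f$. By (\ref{dim}) the Lemma applies, and yields an isomorphism
between the complete local rings of
$$H_d\times\Aff^{d^2+3d+4}\quad\text{at }(A,0)\qquad\text{and}\qquad
P_k\times\Aff^{d^2+6d+4-\dim P_k}\quad\text{at }0.$$

It remains to cancel the superfluous variables. We have $J\subset\fm^k$, and
$J\ne\fm^k$ because $S/\fm^k$ is not Gorenstein. So $d\ge\binom{k+2}{3}$, and
$$3d-\dim P_k\ge 3\binom{k+2}{3}-\binom{2k+2}{2}+6
=\frac{(k+1)(k^2-2k-2)}{2}+6>0.$$
Now if $R[[\zeta]]=R'[[\zeta']]$, for complete local $\kk$-algebras $R,R'$ with
residue field $\kk$, then $R\simeq R'$. Indeed, for a general linear combination
$h$ of $\zeta$ and $\zeta'$, both $\partial h/\partial\zeta$ and
$\partial h/\partial\zeta'$ are units, and by Weierstrass division the quotient by
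$h$ is isomorphic both to $R$ and to $R'$. Applying this $d^2+3d+4$ times gives
assertion (2) of the Theorem. Finally, $P_k$ has codimension six in its Zariski
tangent space at the origin, whence $\dim T_AH_d=3d+6$. \qed

\begin{thebibliography}{aa}

\bibitem{agv} Arnold V. I., Gusein-Zade S. M., Varchenko A. N.,
``Singularities of differentiable maps'', Vol.~I, Monographs in Mathematics
{\bf 82}, Birkh\"auser, 1985.

\bibitem{bbs} Behrend K., Bryan J., Szendr\H{o}i B., Motivic degree zero
Donaldson--Thomas invariants, {\sl Invent. Math.} {\bf 192} (2013), 111--160.

\bibitem{be} Buchsbaum D. A., Eisenbud D., Algebra structures for finite free
resolutions, and some structure theorems for ideals of codimension 3,
{\sl Amer. J. Math.} {\bf 99} (1977), 447--485.

\bibitem{cn} Casnati G., Notari R., On the Gorenstein locus of some punctual
Hilbert schemes, {\sl J. Pure Appl. Algebra} {\bf 213} (2009), 2055--2074.

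\bibitem{ds} Dimca A., Szendr\H{o}i B., The Milnor fibre of the Pfaffian and the
Hilbert scheme of four points on $\mathbb C^3$, {\sl Math. Res. Lett.} {\bf 16}
(2009), 1037--1055.

\bibitem{hu} Hu X., On singular Hilbert schemes of points: local structures and
tautological sheaves, {\sl \'Epijournal G\'eom. Alg\'ebrique} {\bf 9} (2025),
Article 15.

\bibitem{jrs} Jelisiejew J., Ramkumar R., Sammartano A., The Hilbert scheme of
points on a threefold: broken Gorenstein structures and linkage,
arXiv:2409.17009.

\bibitem{ka} Katz S., The desingularization of ${\rm Hilb}^4\,\mathbb P^3$ and its
Betti numbers, in ``Zero-dimensional schemes (Ravello, 1992)'', de Gruyter,
1994, 231--242.

\bibitem{kle} Kleppe H., Deformation of schemes defined by vanishing of
Pfaffians, {\sl J. Algebra} {\bf 53} (1978), 84--92.

\bibitem{kl} Kleppe H., Laksov D., The algebraic structure and deformation of
Pfaffian schemes, {\sl J. Algebra} {\bf 64} (1980), 167--189.

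\bibitem{ma} Manivel L., Generic singularities of Schubert varieties, arXiv
preprint, May 2001.

\end{thebibliography}
\end{document}
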